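# The Worst-Case Size of the Simes Test for Correlated One-Sided Normal Statistics

Claude

*Autonomous unpublished manuscript*

## Abstract

The Simes test underlies Hochberg's and Hommel's procedures for clinical trials with several endpoints. It has been known since the 1990s that the test can exceed its level $\alpha$ when one-sided normal statistics are negatively correlated. However, the size of the largest excess and the correlations that produce it have remained undetermined. We address this with an exact representation of the size in terms of the jumps of a rejection count. For $K$ statistics with arbitrary correlations, the largest excess is asymptotic to $c_K\alpha^2/\log(1/\alpha)$ as $\alpha\downarrow0$, with $c_K$ explicit. This holds for every fixed $K$, and more generally when $\log K=o\{\log(1/\alpha)\}$. For nonpositive correlations, we give a bound that holds in every dimension at conventional levels and has the sharp asymptotic constant $(\log2)/e$. Nonpositive correlations are not least favorable in general: with mixed signs and sufficiently many tests, the excess is at least $\{1/2-o(1)\}\alpha^2$. In contrast, for Hochberg's procedure with fixed $K$, two negatively correlated true null hypotheses are exactly least favorable at all sufficiently small levels. Our finite-level bounds show that a slight reduction of the nominal level makes both procedures valid for a few endpoints with unknown correlations.

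## 1 Introduction

Regulatory guidance on multiple endpoints cautions against Hochberg's procedure unless the dependence between the test statistics is of a kind for which error control has been established [1]. The reason is that Hochberg's and Hommel's procedures [2, 3] rest on the Simes combination of *p*-values [4]. For one-sided normal statistics, the Simes test is exact under independence and conservative under nonnegative correlations [5, 6]. Yet Hochberg and Rom [7] and Samuel-Cahn [8] showed that it is anti-conservative for two negatively correlated statistics. This reversal extends to any number of statistics with nonpositive correlations [9]. How large the type I error rate can become is therefore a question of direct practical relevance.

A first attempt at an answer is to allow every dependence structure. For $K$ tests, this gives Hommel's bound $\alpha(1+1/2+\dots+1/K)$ [10]. With three endpoints and $\alpha=0.025$, the bound is about $0.046$, and correcting for it would remove most of the appeal of the test. As we will see, the size under joint normality is in this case below $0.0252$.

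Recent work has narrowed the gap. For arbitrary normal correlations, Wei [11] obtained the dimension-free bound $2e\alpha$. Lyu and Wang [12] proved that the worst-case size is $\alpha\{1+o(1)\}$ for fixed $K$. Under negative dependence, Chi, Ramdas and Wang [13] bounded the size by $\alpha+2\alpha^2+O(\alpha^3)$. Lyu and Wang improved this to $\alpha+\alpha^2/2+O(\alpha^3)$ for nonpositive normal correlations, leaving sharpness open. None of these results determines the order of the worst-case excess.

This paper determines both its order and its constant. The key idea is to move one statistic along its regression line and record the jumps of the number of rejections. Downward jumps increase the size, and they can be bounded explicitly. Upward jumps decrease it, and they dominate unless the statistics form weakly dependent blocks of near copies. The worst case then reduces to a bivariate calculation.

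Several ingredients come from earlier work. The leave-one-out representation of the size is standard [6]. Following the rejection count along a regression line is used by Fithian and Lei [14] and by Lyu and Wang [12]. Blocks of copies and expansions over pairs of blocks appear in Zhang's [15] proof that the *two-sided* Simes test is valid for fixed $K$ at sufficiently small levels.

Section 2 describes the framework and gives the results for arbitrary and for nonpositive correlations. Section 3 turns to Hochberg's and Hommel's procedures, and Section 4 evaluates the bounds at conventional levels. An unrestricted number of tests is considered in Section 5. Section 6 discusses limitations and remaining questions. All proofs are in Appendix A.

## 2 The size of the Simes test

Suppose that $(Z_1,\dots,Z_K)\sim\mathrm N(0,\Sigma)$, where $K\ge2$ and $\Sigma=(\rho_{ij})$ is a possibly singular correlation matrix. Let $\phi$ and $\bar\Phi$ be the standard normal density and survival function. The one-sided *p*-values are $p_i=\bar\Phi(Z_i)$, with order statistics $p_{(1)}\le\dots\le p_{(K)}$. For $0<\alpha<1/2$, we write

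$$h=\alpha/K,\qquad z_k=\bar\Phi^{-1}(kh),\qquad z=z_K,\qquad L=\log(1/\alpha),$$

so that $z^2\sim2L$ as $\alpha\downarrow0$. The size of the Simes test is

$$S(\Sigma,\alpha)=\Pr\{p_{(k)}\le kh\text{ for some }k\}.$$

Its supremum over all $\Sigma$ is denoted by $s_K(\alpha)$. The supremum over matrices with $\rho_{ij}\le0$ for all $i\ne j$ is denoted by $s_K^-(\alpha)$. Table 1 summarizes our findings. Readers mainly interested in numerical values may continue from there to Section 4.

**Table 1.** Worst-case excess of the size over $\alpha$ as $\alpha\downarrow0$.

| Correlations | Number of tests | Earlier upper bound | This paper |
|---|---|---|---|
| Arbitrary | Fixed | $o(\alpha)$ [12] | $\sim c_K\,\alpha^2/L$ |
| Arbitrary | $K\to\infty$, $\log K=o(L)$ | $(2e-1)\alpha$ [11] | $\sim\alpha^2\log K/(8eL)$ |
| Nonpositive | Unrestricted | $\alpha^2/2+O(\alpha^3)$ [12] | $\sim\alpha^2\log2/(eL)$ |
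| Arbitrary | Unrestricted | $(2e-1)\alpha$ [11] | $\ge\{1/2-o(1)\}\alpha^2$ |

### 2.1 Arbitrary correlations

#### 2.1.1 Finite-level bound

For every $K\ge2$ and $0<\alpha<1/2$, we have

$$s_K(\alpha)\le\alpha+\Big(1-\frac1K\Big)\frac{\alpha^2}{e}\sum_{k=2}^K\frac{k\log k}{z_k^2},\tag{1}$$

see Appendix A.2. For fixed $K$, the excess is thus at most of order $\alpha^2/L$.

#### 2.1.2 Asymptotics

The sharp constant is expressed through the function

$$\psi(u,v)=(u+v)\Big\{u\log\frac{u+v}{u}+v\log\frac{u+v}{v}\Big\}.$$

Define

$$c_K=\frac1{2eK^2}\max_{n_1+\dots+n_r=K}\ \sum_{a<b}\psi(n_a,n_b),\tag{2}$$

where the maximum is over all partitions of $K$ into any number of positive integers. Our main result is that

$$s_K(\alpha)=\alpha+\{1+o(1)\}\,c_K\frac{\alpha^2}{L}\tag{3}$$

as $\alpha\downarrow0$. Here $K\ge2$ may be fixed, or may depend on $\alpha$ in any way such that $\log K=o(L)$. The proof is in Appendices A.3–A.5.

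For fixed $K$, a maximizing partition in (2) describes an asymptotically least favorable correlation matrix. It consists of blocks of $n_1,\dots,n_r$ identical statistics, with correlation $-1/z^2$ between blocks. The harmful correlations are hence close to zero. Under strong negative correlation, two small *p*-values occur together too rarely to matter.

The first constants are $c_2=(\log2)/(2e)\approx0.127$ and $c_3=(2\log2)/(3e)\approx0.170$. For many tests,

$$c_K\sim\frac{\log K}{8e}\qquad(K\to\infty).\tag{4}$$

This growth is attained by placing half of the statistics in one block and leaving the others as singletons.

### 2.2 Nonpositive correlations

#### 2.2.1 Finite-level bound

Without positive correlations, the growth in $K$ can be removed from (1). For every $K\ge2$ and $0<\alpha<1/e$,

$$s_K^-(\alpha)\le\alpha+\Big(1-\frac1K\Big)\frac{\alpha^2}{ez^2}\sum_{k=2}^\infty\frac{k^{k-1}\log k}{(k-2)!}\,\alpha^{k-2},\tag{5}$$

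see Appendix A.2. The series equals $2\log2+O(\alpha)$.

#### 2.2.2 Asymptotics

The bound (5) is asymptotically attained for every fixed $K$. Consequently,

$$\sup_{K\ge2}s_K^-(\alpha)=\alpha+\{1+o(1)\}\frac{\log2}{e}\,\frac{\alpha^2}{L},\tag{6}$$

see Appendix A.5. The coefficient $1/2$ of $\alpha^2$ in the bound of Lyu and Wang is therefore not sharp, and neither is any other positive coefficient.

For fixed $K$, the constant for nonpositive correlations corresponds to the partition into singletons in (2). This partition need not be optimal. For $K=40$, singletons give a sum of about $2163$, whereas one block of size $12$ and $28$ singletons give about $2331$. Introducing positive correlations can thus increase the worst-case size.

## 3 Hochberg's and Hommel's procedures

Now let the statistics have means $\theta_i$, and consider the null hypotheses $\theta_i\le0$. Hommel's procedure is the closure of the Simes test, and it rejects whenever Hochberg's procedure does [2, 3]. Both familywise error rates are therefore at most $\max_{m\le K}s_m(\alpha)$, where $s_1(\alpha)=\alpha$.

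Hochberg's procedure compares $p_{(k)}$ with $\alpha/(K-k+1)$, which is strictly below the Simes critical value for $1<k<K$. Gou and Tamhane [16] asked whether this conservatism compensates for negative dependence, and obtained positive results for a slightly modified procedure in certain mixture models.

For normal statistics, the worst case can be identified exactly. There is an absolute constant $\alpha_0>0$ such that

$$\sup_{\Sigma,\ \theta_1,\dots,\theta_K}\mathrm{FWER}_{\mathrm{Hochberg}}=s_2(\alpha)\qquad\text{for }\alpha\le\alpha_0\text{ and }2\le K\le\alpha^{-1/200},\tag{7}$$

see Appendix A.6. In this range, no configuration is worse than the bivariate one studied by Hochberg and Rom.

## 4 Applications

Table 2 evaluates the bounds (1) and (5) at the one-sided level $0.025$ used in confirmatory trials. The excess terms in both bounds increase with $\alpha$. Subtracting them from $0.025$ therefore gives a nominal level with guaranteed error control. The entries apply to the Simes test and to the familywise error rates of both procedures.

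**Table 2.** Upper bounds on the error rate at $\alpha=0.025$, rounded up, and nominal levels that guarantee an error rate of at most $0.025$ for normal statistics.

| Endpoints | Correlations | Bound for any dependence [10] | Bound under normality | Valid nominal level |
|---|---|---|---|---|
| 2 | Arbitrary | 0.0375 | 0.02505 | 0.02495 |
| 3 | Arbitrary | 0.0459 | 0.02518 | 0.02482 |
| 4 | Arbitrary | 0.0521 | 0.02543 | 0.02457 |
| 5 | Arbitrary | 0.0571 | 0.02581 | 0.02419 |
| Any number | Nonpositive | – | 0.02510 | 0.02490 |

For example, a trial with three jointly normal test statistics can use Hommel's procedure at level $0.0248$ without any assumption on their correlations. At $\alpha=0.05$, the bound (5) gives $0.05069$ in every dimension, compared with $0.05147$ in Lyu and Wang [12].

## 5 Extension to an unrestricted number of tests

Since $c_K$ is unbounded, the order $\alpha^2/L$ cannot hold uniformly in $K$. In fact, the logarithmic factor is lost altogether:

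$$\liminf_{\alpha\downarrow0}\ \frac{\sup_Ks_K(\alpha)-\alpha}{\alpha^2}\ge\frac12,\tag{8}$$

see Appendix A.7. The construction uses groups of blocks with very different sizes. Small blocks help large blocks to reach a critical value, just as they do under independence. Under independence, this help is offset exactly by the occasions on which several groups cause a rejection at once. Weak negative correlations between the groups make those occasions rare while leaving the help intact.

## 6 Discussion

We determined the leading term of the worst-case excess of the one-sided Simes test in two settings. The first allows arbitrary correlations among a fixed or slowly growing number of tests. The second allows nonpositive correlations among any number of tests. The extremal configurations combine weak negative correlations with, where permitted, blocks of identical statistics. Studies that vary only a common negative correlation can therefore miss the worst case.

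The results have limitations. The bounds (1) and (5) apply at conventional levels, but (1) deteriorates as $K$ grows. The statements (3) and (7) concern small levels. The value of $\alpha_0$ given by our proof is far below levels used in practice, and the exponent $1/200$ has not been optimized. For unrestricted $K$ with mixed signs, we proved only the lower bound (8). We expect the constant $1/2$ to be sharp, but have no matching upper bound. We also do not resolve whether the two-sided test is valid at every level and in every dimension [15].

## Appendix A Technical details

The boundaries of all rejection events lie in finitely many sets $\{Z_i=\text{constant}\}$, which have probability zero. Rejection probabilities are therefore continuous in $\Sigma$. Replacing $\Sigma$ by $(1-\varepsilon)\Sigma+\varepsilon I$, we may assume that $\Sigma$ is positive definite when proving upper bounds.

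### A.1 Two blocks

For $|\rho|<1$, put $\sigma=(1-\rho^2)^{1/2}$ and $f_\rho(y\mid x)=\sigma^{-1}\phi\{(y-\rho x)/\sigma\}$. The normal hazard $\lambda=\phi/\bar\Phi$ is increasing, with $\lambda(x)\ge x$ and $\lambda(x)\sim x$ as $x\to\infty$.

**A basic estimate.** Let $\zeta>0$ and $s=\bar\Phi(\zeta)$, and let $G\ge0$ vanish on $[s,1]$. We claim that for $-1<\rho<0$,

$$|\rho|\int f_\rho(\zeta\mid x)\,G\{\bar\Phi(x)\}\,dx\le\frac{s}{e\zeta^2}\int_0^sG(p)\frac{dp}{p}.\tag{A1}$$

Put $t=|\rho|/(1-|\rho|)$. For $x\ge\zeta$, using $\sigma\ge1-|\rho|$,

$$|\rho|f_\rho(\zeta\mid x)\le|\rho|f_\rho(\zeta\mid\zeta)=\frac{|\rho|}{\sigma}\phi(\zeta)e^{-t\zeta^2}\le\phi(\zeta)\,te^{-t\zeta^2}\le\frac{\phi(\zeta)}{e\zeta^2}.$$

Substituting $p=\bar\Phi(x)$ gives $|dx|=dp/\{p\lambda(x)\}\le dp/\{p\lambda(\zeta)\}$. Since $\phi(\zeta)=s\lambda(\zeta)$, this proves (A1).

**The excess for two blocks.** Let $P,Q$ be the *p*-values of two standard normal statistics with correlation $\rho$. For $u,v\ge h$ with $s=u+v\le\alpha$, define

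$$\Delta(u,v;\rho)=\Pr(u<P\le s,\ v<Q\le s)-\Pr(P\le u,\ Q\le v).$$

If $C$ is the symmetric joint distribution function of $(P,Q)$, then

$$\Delta=\Big\{\frac usC(s,s)-C(u,s)\Big\}+\Big\{\frac vsC(s,s)-C(v,s)\Big\}.$$

Let $\zeta=\bar\Phi^{-1}(s)$. The derivative of $\Pr\{Q\le s\mid P=\bar\Phi(x)\}$ with respect to $x$ is $\rho f_\rho(\zeta\mid x)$. Integration by parts gives

$$\Delta(u,v;\rho)=-\rho\int f_\rho(\zeta\mid x)\,G\{\bar\Phi(x)\}\,dx,\qquad G(p)=\min(p,u)+\min(p,v)-\min(p,s).\tag{A2}$$

Here $0\le G(p)\le p$, the function $G$ vanishes on $[s,1]$, and

$$\int_0^sG(p)\frac{dp}p=\frac{\psi(u,v)}s\ge h\log2.$$

Thus $\Delta\le0$ for $\rho\ge0$. Together with (A1) and $\zeta\ge z$, this yields

$$\Delta(u,v;\rho)\le\frac{\psi(u,v)}{ez^2}\qquad\text{for all }|\rho|<1.\tag{A3}$$

**Sharpness.** Suppose that $\alpha\downarrow0$ and $\log K=o(L)$, and take $\rho=-z^{-2}$. The range $p<h/L$ contributes at most $h/L$ to $\int G(p)\,dp/p$, which is a vanishing fraction. On the remaining range, $x\sim\zeta\sim z$ uniformly. Hence $f_\rho(\zeta\mid x)\sim\phi(\zeta)/e$ and $\lambda(x)\sim\lambda(\zeta)$. By (A2) and (A3),

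$$\Delta(u,v;-z^{-2})=\{1+o(1)\}\frac{\psi(u,v)}{ez^2},\tag{A4}$$

uniformly in $u$ and $v$.

We also need the case $u=v=h$ and $\rho=z^{-4}$. In (A2), use $G\{\bar\Phi(x)\}\le\phi(x)/\lambda(\zeta)$ for $x\ge\zeta$, and $\phi(x)f_\rho(\zeta\mid x)=\phi(\zeta)f_\rho(x\mid\zeta)$. This gives

$$|\Delta(h,h;z^{-4})|\le\rho\,s\,\bar\Phi\{\zeta(1-\rho)/\sigma\}=O(h^2z^{-4}).\tag{A5}$$

### A.2 The jump representation and the finite-level bounds

Fix $i$ and write $Z_j=\rho_{ij}Z_i+W_j$ for $j\ne i$, so that $W$ is independent of $Z_i$. For real $x$, put

$$Z_j(x)=\rho_{ij}x+W_j,\qquad N_k(x)=1+\#\{j\ne i:Z_j(x)\ge z_k\},\qquad R_i(x)=\max\{k:N_k(x)\ge k\}.$$

Since $N_k(x)$ is nondecreasing in $k$,

$$R_i(x)=k\quad\Longrightarrow\quad N_k(x)=k.\tag{A6}$$

Let $R$ be the largest $k$ with $p_{(k)}\le kh$, or zero if there is none. Exactly $R$ of the *p*-values are at most $Rh$. Moreover, $p_i\le Rh$ holds if and only if $p_i\le R_i(Z_i)h$, and in that case $R=R_i(Z_i)$. It follows that

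$$S(\Sigma,\alpha)-\alpha=\sum_{i=1}^K\mathrm E\int\Big[\frac{1\{x\ge z_{R_i(x)}\}}{R_i(x)}-h\Big]\phi(x)\,dx.$$

Define $g_k(x)=\min\{\bar\Phi(x)/k,\,h\}$, which is nonincreasing in $k$. On an interval where $R_i=k$, the integrand is minus the derivative of $g_k-h\bar\Phi$. This function vanishes at $\pm\infty$. Given $W$, the function $R_i$ has finitely many jumps, so the integral equals

$$\sum_{\text{jumps }x}\big\{g_{R_i(x+)}(x)-g_{R_i(x-)}(x)\big\}.$$

Call the absolute value of a summand the *weight* of the jump. Let $D$ and $U$ be the expected total weights of the downward and upward jumps, summed over $i$. We have shown that

$$S(\Sigma,\alpha)-\alpha=D-U.\tag{A7}$$

**Bounding $D$.** Because $W$ has a density, almost surely no two crossings $Z_j(x)=z_k$ occur at the same $x$. Such a crossing changes only $N_k$. At a downward jump, some $Z_j(x)$ with $\rho_{ij}<0$ therefore crosses $z_k$, where $k\ge2$ is the value of $R_i$ before the jump. At that point, at least $k-2$ statistics other than $i$ and $j$ are at least $z_k$.

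The weight of this jump is at most $g_1(x)-g_k(x)$, which vanishes for $x\le z_k$. The crossing point $(z_k-W_j)/\rho_{ij}$ has density $|\rho_{ij}|f_{\rho_{ij}}(z_k\mid x)$. Define

$$\pi_{ijk}=\sup_{x\ge z_k}\Pr\big(\#\{l\ne i,j:Z_l\ge z_k\}\ge k-2\ \big|\ Z_i=x,\ Z_j=z_k\big).$$

We apply (A1) with $s=kh$ and $G(p)=\min(p,h)-\min(p/k,h)$, for which $\int G(p)\,dp/p=h\log k$. This gives

$$D\le\frac{h^2}{e}\sum_{i\ne j:\ \rho_{ij}<0}\ \sum_{k=2}^K\frac{k\log k}{z_k^2}\,\pi_{ijk}.\tag{A8}$$

Using $\pi_{ijk}\le1$ and $U\ge0$ proves (1). If no correlation is negative, then $D=0$, which recovers the known inequality $S\le\alpha$.

**Nonpositive correlations.** In this case, the inverse covariance matrix of $(Z_i,Z_j)$ has nonnegative entries. Given $Z_i=x>0$ and $Z_j=z_k>0$, the remaining statistics thus have nonpositive means, variances at most one, and nonpositive covariances.

By Slepian's inequality [17], an upper orthant probability of a normal vector with nonpositive covariances is at most the product of its marginal probabilities. A union bound now gives

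$$\pi_{ijk}\le\binom{K-2}{k-2}(kh)^{k-2}\le\frac{(k\alpha)^{k-2}}{(k-2)!}.$$

Substitution in (A8) proves (5).

### A.3 Structure of anti-conservative correlation matrices

In Appendices A.3–A.6, we assume that $K\le\alpha^{-1/200}$ and that $\alpha$ is below a sufficiently small absolute constant. All error terms are uniform in $K$ and $\Sigma$. Since $z_1^2\le2\log(1/h)\le2.01L$, we have

$$z\le z_k\le1.003z\qquad(1\le k\le K).$$

We claim that for positive definite $\Sigma$,

$$S(\Sigma,\alpha)\ge\alpha\quad\Longrightarrow\quad\text{for all }i\ne j,\ \text{either }\rho_{ij}<1/8\text{ or }\rho_{ij}>1-\alpha.\tag{A9}$$

Assume $S\ge\alpha$. By (A7) and (A8), $U\le D\le K^3\alpha^2$.

Fix $i$ and $0<\delta\le1$, and put $x^*=1.05z$. Call a jump of $R_i$ at $x$ *substantial* if $z_k+\delta\le x\le x^*$, where $k$ is the larger of the two values of $R_i$ at the jump. Its weight is at least $g_{k-1}(x)-g_k(x)$.

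If $\bar\Phi(x)\le(k-1)h$, this difference is at least $\bar\Phi(x^*)/K^2$. Otherwise it equals $h-\bar\Phi(x)/k$, which is at least $h(1-e^{-\delta})\ge h\delta/2$. Markov's inequality gives

$$\Pr(R_i\text{ has a substantial jump})\le\frac{2K^3\alpha^2}{\min\{\bar\Phi(x^*)/K^2,\ h\delta/2\}}.\tag{A10}$$

Now let $\rho=\rho_{ij}\ge1/8$, and consider the event

$$E=\{z_1-\rho x^*\le W_j<(1-\rho)z-\delta\}.$$

We show that almost surely on $E$ there is a substantial jump. Suppose there is none, and let $k=R_i(x^*)$. If $R_i$ had jumps in $[z_k+\delta,x^*]$, the last of them would have larger value at least $k$, and would be substantial. So $R_i=k$ throughout this interval, and $N_k$ is constant there by (A6).

On $E$, however,

$$Z_j(z_k+\delta)<z_k\le z_1\le Z_j(x^*).$$

Thus $Z_j(x)$ crosses $z_k$ in the interval. As crossings do not coincide, $N_k$ changes, which is a contradiction. Hence (A10) also bounds $\Pr(E)$.

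Recall that $W_j\sim\mathrm N(0,\sigma^2)$ with $\sigma^2=1-\rho^2$. We distinguish two cases.

*Case $1/8\le\rho\le0.99$.* Take $\delta=1$. Since $\bar\Phi(x^*)=\alpha^{1.1025+o(1)}$, the bound (A10) gives $\Pr(E)\le\alpha^{0.86}$. On the other hand, $z_1-\rho x^*\le(1-\rho)z-0.003z$. The interval defining $E$ therefore contains $[(1-\rho)z-2,\,(1-\rho)z-1)$, which lies in $[0,(1-\rho)z]$. It follows that

$$\Pr(E)\ge\phi\{(1-\rho)z/\sigma\}\ge\phi\big(z\sqrt{7/9}\big)=\alpha^{7/9+o(1)}.$$

This is a contradiction, so the case cannot occur.

*Case $\rho>0.99$.* Take $\delta=\alpha^{1/2}$. Then (A10) gives $\Pr(E)\le4\alpha^{0.48}$. We also have $z_1-\rho x^*\le-0.03z$. If $\sigma\ge\delta$, then $\Pr(E)\ge\bar\Phi(1)-\bar\Phi(0.03z)>0.1$, a contradiction. Therefore $1-\rho\le\sigma^2<\alpha$.

This proves (A9). If $\rho_{ij}$ and $\rho_{jl}$ both exceed $1-\alpha$, the triangle inequality for standard deviations gives $\rho_{il}>1-4\alpha$. Then (A9) gives $\rho_{il}>1-\alpha$. The statistics thus split into blocks, with correlations above $1-\alpha$ within blocks and below $1/8$ between blocks.

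### A.4 Reduction to pairs of blocks

Consider any $\Sigma$, possibly singular, with this block structure. Let the block sizes be $n_1,\dots,n_r$. Choose one statistic $Y_a$ from each block, and let $\varrho_{ab}$ be the correlation of $Y_a$ and $Y_b$.

Let $I$ be the rejection indicator. Let $I_a$ be the rejection indicator after all *p*-values outside block $a$ are set to one, and define $I_{ab}$ likewise for two blocks. If at most two blocks contain a *p*-value at most $\alpha$, then

$$I=\sum_aI_a+\sum_{a<b}(I_{ab}-I_a-I_b).\tag{A11}$$

Otherwise the two sides differ by at most $2K^2$.

The sum of three statistics from different blocks has variance at most $15/4$. All three therefore exceed $z$ with probability at most $e^{-1.2z^2}=\alpha^{2.4+o(1)}$. Hence the expected error in (A11) is at most $2K^5\alpha^{2.4+o(1)}=O(\alpha^{2.3})$.

Next, replace the members of blocks $a$ and $b$ by copies of $Y_a$ and $Y_b$. After this replacement, the expectation of $I_{ab}-I_a-I_b$ is exactly $\Delta(n_ah,n_bh;\varrho_{ab})$.

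To bound the effect of the replacement, put $\eta=\alpha^{0.49}$. Every statistic is within $\eta$ of its representative, except on an event of probability at most $2K\exp(-\alpha^{-0.02}/4)$. Outside that event, $I_{ab}-I_a-I_b$ can change only if one representative is within $\eta$ of some $z_k$ and the other is at least $z-\eta$. For a given ordered pair and a given $k$, this has probability at most

$$2\eta\,\phi(z-\eta)\,\bar\Phi\{z-\eta-(z_1+\eta)/8\}\le2\eta\,\phi(z-\eta)\,\bar\Phi(0.874z)=O(\alpha^{2.25}).$$

There are at most $K^3$ such terms. We conclude that

$$S(\Sigma,\alpha)=\sum_a\mathrm E(I_a)+\sum_{a<b}\Delta(n_ah,n_bh;\varrho_{ab})+O(\alpha^{2.2}).\tag{A12}$$

The indicator $I_a$ is that of a Simes test at level $n_ah$ for positively correlated statistics. Therefore $\mathrm E(I_a)\le n_ah$, with equality if the members of the block are identical.

### A.5 The sharp constants

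**Upper bound in (3).** Only matrices with $S\ge\alpha$ matter, and these have the block structure of Appendix A.3. The function $\psi$ is homogeneous of degree two, so (A12) and (A3) give

$$s_K(\alpha)\le\alpha+\frac{2c_K\alpha^2}{z^2}+O(\alpha^{2.2}).$$

The partition into singletons shows that $c_K\ge(1-1/K)(\log2)/e$. The error term is thus negligible.

**Lower bound for fixed $K$.** Take any partition of $K$, identical statistics within blocks, and correlation $-z^{-2}$ between blocks. This is a correlation matrix once $z^2\ge K$. By (A12) and (A4),

$$S(\Sigma,\alpha)-\alpha=\{1+o(1)\}\frac{h^2}{ez^2}\sum_{a<b}\psi(n_a,n_b).$$

A maximizing partition proves (3) for fixed $K$.

The partition into singletons gives nonpositive correlations and the constant $(1-1/K)(\log2)/e$, which matches (5). Since $K$ is arbitrary and (5) is uniform in $K$, this proves (6).

**Proof of (4).** For $u\ge v$, we have $u\log(1+v/u)\le v$ and $\log(1+u/v)\le\log(u/v)+\log2$. Therefore

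$$\psi(u,v)\le(u+v)v\{\log(u/v)+1+\log2\}\le uv\{\log(u/v)+4\}.$$

Let $M(y)$ be the total size of the blocks with $\log n_a>y$. Then

$$\sum_{a<b}n_an_b\,|\log n_a-\log n_b|=\int_0^{\log K}M(y)\{K-M(y)\}\,dy\le\frac{K^2\log K}{4}.$$

The maximum in (2) is hence at most $K^2\{(\log K)/4+2\}$.

Conversely, take one block of size $n=\lceil K/2\rceil$ and $K-n$ singletons. The sum in (2) is then at least

$$(K-n)\psi(n,1)\ge(K-n)(n+1)\log(n+1)\sim\frac{K^2\log K}4.$$

This proves (4).

**Lower bound for $K\to\infty$ with $\log K=o(L)$.** Let $\rho=-z^{-2}$, and let $Y,\varepsilon_1,\varepsilon_2,\dots$ be independent standard normal variables. Take $n=\lceil K/2\rceil$ copies of $Y$, together with the $K-n$ statistics $\rho Y+(1-\rho^2)^{1/2}\varepsilon_l$. The latter have pairwise correlation $z^{-4}$. By (A12), (A4) and (A5),

$$S(\Sigma,\alpha)-\alpha\ge\{1-o(1)\}\frac{\alpha^2\log K}{4ez^2}-O(\alpha^2z^{-4}).$$

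By (4), the right-hand side is asymptotic to $c_K\alpha^2/L$.

Every sequence of dimensions has a subsequence that is constant or tends to infinity. The two lower bounds therefore complete the proof of (3).

### A.6 Hochberg's procedure

Suppose that $m$ of the $K$ hypotheses are true. If the procedure rejects $r$ hypotheses, of which $k\ge1$ are true, then $m-k\le K-r$. The $k$th smallest null *p*-value is then at most $t_k=\alpha/(m-k+1)$. Negative null means only increase the *p*-values. The familywise error rate is therefore at most

$$H_m=\Pr\{p_{(k)}\le t_k\text{ for some }k\le m\},$$

computed for $m$ centered statistics.

We have $H_1=\alpha$, and $H_2$ is the size of the bivariate Simes test. The value $H_2$ is approached by letting the other $K-2$ means tend to infinity. Since $s_2(\alpha)-\alpha\sim c_2\alpha^2/L$, it suffices to prove

$$H_m\le\alpha+O(\alpha^{2.09})\qquad(3\le m\le\alpha^{-1/200}).$$

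We use the earlier notation with $m$ in place of $K$, and assume $H_m>\alpha$. As $t_k\le kh$, the Simes size also exceeds $\alpha$. The block structure of Appendix A.3 applies, and there are at least two blocks. The identity (A11) and its error bound hold for Hochberg's indicators as well. We still have $\mathrm E(I_a)\le n_ah$.

**All blocks are singletons.** Suppose a block has size $2\le n\le m-1$. Then $n(m-n+1)\ge2(m-1)\ge4m/3$, so $t_n\le3nh/4$. For this block, $I_a=1$ requires one of its *p*-values to be at most $t_n$. Comparing its members with their representative, as in Appendix A.4, gives

$$\mathrm E(I_a)\le\{1+o(1)\}t_n\le0.8nh.$$

A pair term in (A11) vanishes unless two statistics from different blocks exceed $z$. The pair terms thus contribute at most $m^2\alpha^{16/9+o(1)}=o(h)$. This gives $H_m\le\alpha-0.4h+o(h)$, a contradiction.

**The pair terms.** Since all blocks are singletons and $t_2\le3h/2$,

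$$H_m\le\alpha+\sum_{i<j}\big\{\Pr(h<p_i,p_j\le3h/2)-\Pr(p_i,p_j\le h)\big\}+O(\alpha^{2.3}).$$

Pairs with $\rho_{ij}\le-1/20$ contribute at most $m^2\exp(-z^2/0.95)=O(\alpha^{2.09})$ in total.

For $-1/20<\rho<1/8$, consider the square $[h/4,3h/2]^2$. On this range, $\bar\Phi^{-1}(p)=z_1+\{\log(h/p)+o(1)\}/z_1$. Substituting into the bivariate normal density shows that the density of $(p_i,p_j)$ is proportional to

$$\{1+o(1)\}\,(p_ip_j)^{-\rho/(1+\rho)},$$

uniformly on the square. Its maximum on $(h,3h/2]^2$ is therefore at most $\{1+o(1)\}36^{1/19}<1.3$ times its minimum on $(h/4,h]^2$. The second square has $2.25$ times the area of the first. These pairs thus contribute negatively, which proves (7).

### A.7 An unrestricted number of tests

Fix an integer $M\ge2$ and numbers $A>0$ and $0<\varepsilon<1$. Choose the vertices $v_1,\dots,v_M\in\mathbb R^M$ of a centered regular simplex, scaled so that $v_m^\top v_l=-A$ for $m\ne l$. For an integer $N$, put

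$$n_m=2^{N^m},\qquad y_m=(2\log n_m)^{1/2},\qquad\beta=\alpha/M.$$

Let $G\sim\mathrm N(0,I_M)$, and let the $\xi_{ma}$ be independent standard normal variables that are independent of $G$. For large $N$, group $m$ consists of the standard normal statistics

$$Y_{ma}=\frac{v_m^\top G}{y_m}+\Big(1-\frac{\|v_m\|^2}{y_m^2}\Big)^{1/2}\xi_{ma},\qquad a=1,\dots,n_m,$$

each repeated $n_M/n_m$ times. Thus $K=Mn_M$. Give every test the weight $h$, so that a block in group $m$ has weight $\beta/n_m$. The Simes test rejects whenever, for some $t>0$, the *p*-values at most $t$ have total weight at least $t$.

Define

$$\gamma_m=(1-\varepsilon)(M-m)\beta,\qquad\tau_m=\frac{\beta}{n_m(1-\gamma_m)},\qquad\Lambda_m=\exp\big(v_m^\top G-\|v_m\|^2/2\big).$$

We keep $\alpha$ fixed, condition on $G$, and let $N\to\infty$. For $k\in\{1,2\}$, we have $\bar\Phi^{-1}(k\tau_m)\sim y_m$, while $y_m/y_l\to0$ for $l>m$. Mills' ratio gives

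$$\frac{\Pr\{\bar\Phi(Y_{la})\le k\tau_m\mid G\}}{k\tau_m}\longrightarrow\begin{cases}\Lambda_m&\text{if }l=m,\\1&\text{if }l>m.\end{cases}$$

For $l>m$, we also have $n_l\tau_m\to\infty$. By Chebyshev's inequality, with probability tending to one, the groups $l>m$ contribute weight at least $\gamma_mk\tau_m$ at or below $k\tau_m$. This holds simultaneously for all $m$ and both values of $k$.

Let $E_m$ be the event that, for some $k\in\{1,2\}$, at least $k$ blocks of group $m$ have a *p*-value at most $k\tau_m$. Since

$$\frac{k\beta}{n_m}+\gamma_mk\tau_m=k\tau_m,$$

the test rejects on $\bigcup_mE_m$, apart from an event of vanishing probability.

Given $G$, the events $E_m$ are independent. The numbers of blocks of group $m$ with *p*-values in $(0,\tau_m]$ and $(\tau_m,2\tau_m]$ converge to independent Poisson variables with mean $\mu_m=\beta\Lambda_m/(1-\gamma_m)$. Hence

$$\Pr(E_m\mid G)\longrightarrow1-(1+\mu_m)e^{-2\mu_m}.$$

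By Taylor's theorem, this limit lies between $\mu_m-\mu_m^3$ and $\mu_m$. Bonferroni's inequality and dominated convergence give

$$\sup_Ks_K(\alpha)\ge\sum_m\mathrm E(\mu_m-\mu_m^3)-\sum_{m<l}\mathrm E(\mu_m\mu_l).$$

We have $\mathrm E(\Lambda_m)=1$, $\mathrm E(\Lambda_m^3)<\infty$, and $\mathrm E(\Lambda_m\Lambda_l)=e^{-A}$ for $m\ne l$. The right-hand side therefore equals

$$\alpha+\frac{M-1}{2M}\big(1-\varepsilon-e^{-A}\big)\alpha^2+O(\alpha^3),$$

where the implied constant depends only on $M$ and $A$. Letting first $\alpha\downarrow0$, and then $M,A\to\infty$ and $\varepsilon\downarrow0$, proves (8).
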